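# On the botany of fibered knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the hyperbolic fibered knots of a fixed genus whose knot Floer homology has bounded rank all arise from finitely many fibered knots, by regluing along finitely many annuli and one-holed tori lying in pages. In the three-sphere, we trace every infinite collection of such knots with bounded volume to a surgery that produces a non-separating sphere. We also bound the hyperbolic volume by a genus-dependent multiple of the logarithm of the Floer rank, provided that the monodromy moves no one-holed torus off itself. The proofs find, in the lower gradings of Floer homology, periodic orbits of the monodromy that fixed point counts miss.

## 1. Introduction

The Alexander polynomial of a fibered knot is the characteristic polynomial of its monodromy, and it remembers little else about that map. In $S^3$, every such polynomial of degree at least four is shared by infinitely many fibered knots [Mo].

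Knot Floer homology $\widehat{HFK}$ [OS1, Ras] categorifies the Alexander polynomial and is much sharper. It detects the genus [OS2] and fiberedness [Gh, Ni1], and it characterizes several small knots [Gh, FRW]. Hedden and Watson [HW] asked how far this goes.

**Botany Question.** *Which knots, and how many, have the same knot Floer homology as a given one?*

They showed that twisting the band in a non-trivial band sum of two unknots gives infinitely many knots with the same Floer homology. Kanenobu's knots show that this happens even among hyperbolic fibered knots of genus two. So the problem is to describe the ways in which finiteness can fail. We do this for hyperbolic fibered knots.

Throughout, $K$ is a fibered knot of genus $g$ with hyperbolic complement in a closed oriented three-manifold $Y$. Its fiber is a once-punctured surface $S$, its monodromy is a pseudo-Anosov map $\varphi$, and
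$$r=\dim\widehat{HFK}(Y,K;\mathbb F_2).$$

### 1.1. Botany

Fix a mapping class $\varphi_0$ of $S$ and subsurfaces $U_1,\dots,U_m$, each an annulus or a one-holed torus. The associated *twist family* is the set
$$\{\varphi_0\psi_1\cdots\psi_m \mid \psi_i\text{ is supported in }U_i\}.$$
Its mapping tori are obtained from that of $\varphi_0$ by cutting and regluing along copies of the $U_i$ in distinct fibers.

**Theorem 1.** *For all $g$ and $r_0$, the monodromies of hyperbolic fibered knots of genus $g$ with $r\le r_0$ lie, up to conjugacy, in finitely many twist families.*

Since Floer homology detects genus and fiberedness, we obtain:

**Corollary 2.** *Let $J\subset S^3$ be a fibered knot. The hyperbolic knots in $S^3$ with the same knot Floer homology as $J$ fall into finitely many twist families.* □

Annuli alone do not suffice in Theorem 1 (Section 6.1). They do suffice when the volume is bounded, and then we can say why the Floer homology fails to grow. Call two curves on pages *parallel* if they cobound an annulus, in the exterior of the link under consideration, that induces their page framings.

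**Theorem 3.** *Consider infinitely many distinct hyperbolic fibered knots in $S^3$ with bounded genus, Floer rank and volume. There are a fibered knot $K_0$ in a closed three-manifold and curves $c_1,\dots,c_m$ on distinct pages, with $m\geq1$ and no two parallel, such that:*

1. *a subsequence of the knots is obtained from $K_0$ by twisting along the $c_i$, with all twisting numbers tending to infinity in absolute value;*
2. *page-framed surgery on $c_1\cup\dots\cup c_m$ contains a non-separating sphere disjoint from $K_0$.*

This is a partial converse to the construction in [HW]. There the curve encircles the band, and the sphere comes from the splitting sphere of the unlink.

### 1.2. Volume

Ni [Ni2] and Ghiggini–Spano [GS] showed that the next-to-top term of $\widehat{HFK}$ bounds the number of fixed points of $\varphi$. Aougab, Futer and Taylor [AFT] deduced that $\operatorname{vol}(Y\smallsetminus K)\le C(g)\log r$ when $\varphi$ is *strongly irreducible*, meaning that every essential curve meets its image.

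Their work also shows where this approach stops. A *domain* is a connected essential subsurface of $S$ other than an annulus or a pair of pants. It is *displaced* if it can be isotoped off its image under $\varphi$. For a proper domain $W$, let $d_W$ be the distance between the projections to $W$ of the invariant laminations $\nu^\pm$. By [AFT, Theorem 1.4], the fixed point count measures $d_W$ for the domains that are not displaced, and is coarsely independent of the others. We show that Floer homology sees the displaced domains too, with one exception.

**Theorem 4.** *There is a constant $C=C(g)$ such that*
$$\operatorname{vol}(Y\smallsetminus K)\le C\big(\log r+\max_U d_U\big),$$
*where $U$ ranges over the displaced one-holed tori.*

**Corollary 5.** *If $\varphi$ displaces no one-holed torus, then $\operatorname{vol}(Y\smallsetminus K)\le C(g)\log r$.* □

Theorems 1 and 4 both follow from the next estimate.

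**Theorem 6.** *There is a constant $C_0=C_0(g)$ with the following property. Let $W$ be a proper domain, other than a displaced one-holed torus, with $d_W\ge C_0$. Then there are curves $\alpha^\pm$ cutting $W$ with*
$$d_W(\alpha^\pm,\nu^\pm)\le C_0\qquad\text{and}\qquad i(\alpha^-,\alpha^+)\le C_0\,r.$$

If $W$ first returns to meet itself after $k$ steps, the orbits responsible for this estimate have period $k$ and lie $k$ gradings below the top. Higher periods have previously been reached by passing to branched covers [BS2], or by puncturing all singular orbits [AT]. Both change the manifold. In the Floer homology of $K$ itself such orbits can cancel, and we must show that many survive.

Several ingredients are borrowed. The passage to dynamics through the Lee–Taubes isomorphism follows [BHuS, Ni2]. The excision arguments follow [KM2]. The twisted $I$-bundle over the Klein bottle was used as a substitute for a solid torus in [BGW]. Our way of finding fixed points in a square is a variant of the Fundamental Lemma of [AFT].

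### 1.3. Organization

Section 2 surveys the results we use. Section 3 proves Theorem 6, by combining a Floer-theoretic comparison of $\varphi$ and $\varphi^k$ with a count in flat cylinders. Section 4 deduces Theorems 1 and 4, and Section 5 proves Theorem 3. Section 6 explains why one-holed tori are exceptional and poses some questions.

## 2. A survey of the tools

Write $x\prec y$ if $x\le Cy+C$ with $C$ depending only on $g$. In Sections 2–4, "bounded" means bounded in terms of $g$.

### 2.1. Floer homology with local coefficients

Let $\mathbb K$ be the Novikov field over $\mathbb F_2$. For a closed oriented three-manifold $M$ and a real $1$-cycle $\eta$, let $HM(M,\mathfrak s;\eta)$ be monopole Floer homology with the associated local system over $\mathbb K$ [KM2, §2.2].

Call $\eta$ *generic* if pairing with it is injective on $H_2(M;\mathbb Z)$. For non-torsion $\mathfrak s$, the Floer complex is a specialization of a finite complex over $\mathbb F_2[H_2(M;\mathbb Z)]$. So the dimension of its homology is the same for all generic $\eta$, and is at least as large for any other $\eta$. The generic dimension does not depend on the orientation of $M$.

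Unless stated otherwise, $\eta$ is generic and is omitted from the notation. When doing surgery on a link, we choose $\eta$ in its exterior, generic for all the surgeries at once.

For a connected surface $R\subset M$ of genus at least two, $HM(M|R)$ denotes the sum over those $\mathfrak s$ with $\langle c_1(\mathfrak s),R\rangle=-\chi(R)$.

**Adjunction and Non-vanishing** ([KM1, §40.1]; [Ga] and [KMOS, Theorem 6.1]). *If $HM(M,\mathfrak s;\eta)\neq0$, then $|\langle c_1(\mathfrak s),F\rangle|\le-\chi(F)$ for every closed oriented surface $F$ without sphere components. If $M$ is irreducible and $R$ is norm-minimizing, then $HM(M|R)\ne0$.*

A *triad* consists of three surgeries on a knot along slopes at pairwise distance one.

**Exact Triangle** ([KMOS, Theorem 5.12]). *The groups of a triad form an exact triangle, whose maps are induced by $2$-handle cobordisms.*

These maps preserve $\langle c_1,F\rangle$ for surfaces $F$ missing the knot, and the maps for disjoint knots commute. Applying the triangle and the blow-up formula to an unknot shows that the generic groups vanish when $M$ contains a non-separating sphere.

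**Excision** ([KM2, §3]). *Let $M$ have one or two components. Let $R_1,R_2$ be disjoint, connected, homologically independent surfaces of the same genus, with one in each component if there are two. Suppose $\eta\cdot R_1=\eta\cdot R_2$. Cut along these surfaces and reglue crosswise to get $(\widetilde M,\widetilde\eta)$.*

1. *If the genus is at least two, the summands that are extremal for both surfaces are isomorphic.*
2. *If the genus is one and $\eta\cdot R_i\neq0$, the total groups are finite-dimensional and isomorphic. Suppose also that a surface $F$ meets the tori in one essential circle each, and that the gluing matches these circles. Then the summands extremal for $F$ and for the resulting surface $\widetilde F$ correspond.*

Disjoint unions give tensor products. The isomorphisms come from cobordisms, so they preserve the pairing of $c_1$ with surfaces missing $R_1\cup R_2$.

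A surface bundle with fiber $R$ has $\dim HM(M|R;\eta)=1$ for all $\eta$ [KM2]. Excising with such a bundle gives the following.

**Regluing.** *If $R$ is non-separating, then $\dim HM(M|R;\eta)$ is unchanged by cutting and regluing along $R$, and by adding to $\eta$ a cycle in $R$. The same holds for each summand specified by a surface disjoint from $R$.*

Let $F_h$ be the surface of genus $h$ with one boundary circle. Cap off the compact page $\bar S$ with $F_{2g}$ to get a closed surface $\Sigma$ of genus $3g$, and extend $\varphi$ by the identity.

For $M\supset\Sigma$ and $1\le k\le 2g-1$, let $HM_k(M)$ be the sum over those $\mathfrak s$ with
$$\langle c_1(\mathfrak s),\Sigma\rangle=-\chi(\Sigma)-2k.$$
These structures are non-torsion. Let $h_k(M)$ be the generic dimension of $HM_k(M)$. For a mapping torus $M_f$, write $h_k(f)=h_k(M_f)$.

**Knot Floer Homology** ([KM2, §§4–5], [Le], [KLT]; see also [BS1]). *Glue $F_1\times S^1$ to the exterior of $K$, matching $S^1$ with the meridian and $\partial F_1$ with the longitude. If $\eta$ is a non-separating curve in $F_1$, the total monopole Floer group has dimension $r$.*

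Torus excision with a product (closed surface)$\,\times S^1$ enlarges $F_1$ to $F_{2g}$, and multiplies the dimension by a constant. Hence
$$h_k(\varphi)\prec r.\tag{1}$$

**Periodic Orbits** ([LT, Theorem 6.2] with [KM1, §31.1]). *Let $f$ be an area-preserving diffeomorphism of $\Sigma$ such that the fixed points of $f,\dots,f^k$ are non-degenerate. Then $h_k(f)$ is at most the number of multisets of periodic orbits of total period $k$. Moreover, for any mapping class, $h_1$ is at least the number of essential Nielsen classes.*

Indeed, Lee and Taubes identify the group for $\eta$ dual to the area form with periodic Floer homology. This gives the upper bound. A symplectic isotopy and a rescaling make this $\eta$ generic. For $k=1$ the complex splits over Nielsen classes, with Euler characteristics equal up to sign to their indices. This gives the lower bound.

### 2.2. Subsurface projections

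Write $d_W(\cdot,\cdot)$ for the distance between projections to the arc and curve graph of $W$. Let $[x]_A$ be $x$ if $x\ge A$, and $0$ otherwise. Sums run over domains, and $A$ is any sufficiently large threshold. Implicit constants may depend on $A$.

* **(P1)** Disjoint arcs or curves cutting $W$ have projections at bounded distance. Within $W$, bounded intersection number implies bounded distance [MM2].
* **(P2)** If $V\subsetneq W$ and every vertex of a geodesic in the graph of $W$ cuts $V$, then that geodesic has bounded projection to $V$ [MM2, Theorem 3.1].
* **(P3)** If $V$ and $W$ are neither disjoint nor nested, and a curve or lamination $x$ cuts both, then $\min\{d_W(\partial V,x),d_V(\partial W,x)\}$ is bounded [Be].
* **(P4)** For intersecting curves, $\sum_V[d_V(\alpha,\beta)]_A\prec\log i(\alpha,\beta)$ [CR, Wa].
* **(P5)** For the short markings $\mu_1,\mu_2,\mu_3$ at successive points of a Teichmüller geodesic, $d_V(\mu_1,\mu_2)+d_V(\mu_2,\mu_3)-d_V(\mu_1,\mu_3)$ is bounded above [Raf].
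* **(P6)** The sum $\sum_V[d_V(\mu,\mu')]_A$ is coarsely the distance in the pants graph [MM2]. If one-holed tori are omitted, it is coarsely the distance in the mapping class group after coning off the cosets of the subgroups supported in annuli and one-holed tori, using one subsurface of each topological type. The latter is the distance formula for a factored space [BHS].
* **(P7)** The volume of a hyperbolic mapping torus is coarsely the translation distance of its monodromy in the pants graph [Br].

## 3. Proof of Theorem 6

For a framed knot $c\subset M$, write $M(c)$ for surgery along the framing. A curve on a fiber has the fiber framing, and $\tau_c$ is the right-handed Dehn twist about it. The manifolds $M_f$, $M_{f\tau_c}$ and $M_f(c)$ form a triad.

For a curve $b\subset\Sigma$, put
$$\rho(f,b)=h_1(f)+h_1(M_f(b))-\min\{h_1(f\tau_b),\,h_1(f\tau_b^{-1})\}.$$
This is twice the rank of a map in an exact triangle. We first bound it above using the Floer homology of $K$, and then bound it below using flat geometry.

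**Theorem 3.1.** *Let $W\subset\operatorname{int}\bar S$ be a domain with $\chi(W)\le-2$ and $\Sigma\smallsetminus W$ connected. Suppose $k\ge2$ and that $W,\varphi W,\dots,\varphi^{k-1}W$ are pairwise disjoint. Let $f$ be $\varphi^k$ composed with any power of the twist about $\partial\bar S$. Then every essential non-peripheral curve $b\subset W$ satisfies*
$$\rho(f,b)\prec r+i(\partial W,f\partial W).$$

### 3.1. Three surgery lemmas

The first lemma is a variant of an estimate of Hedden and Mark [HM].

**Lemma 3.2.** *Let $c\subset M$ be a framed knot disjoint from $\Sigma$, and let $M_n$ be $(-1/n)$-surgery on it. Then*
$$\big|\,h_k(M_n)-|n|\,h_k(M(c))\,\big|\le h_k(M).$$

*Proof.* Reversing orientation if necessary, assume $n>0$. Put $t=h_k(M(c))$. Regard $M_j$ as $(-1)$-surgery on $j$ parallel copies of $c$, and let $V_j=HM_k(M_j)$. The next copy gives a triangle
$$V_j\to V_{j+1}\to T_j\to V_j,\qquad\dim T_j=t.$$
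This proves the upper bound on $h_k(M_n)$.

Attaching handles along the first $j$ copies gives an isomorphism $T_0\to T_j$. Indeed, at each stage the third manifold has two parallel $0$-framed curves, and hence a non-separating sphere. Since the maps commute, the image of $T_j\to V_j$ lies in the image $I_j$ of $V_0\to V_j$.

Let $a_j$ be the rank of $T_j\to V_j$. Its image is the kernel of $V_j\to V_{j+1}$, so $\dim I_{j+1}=\dim I_j-a_j$. Thus $\sum a_j\le\dim V_0$, and
$$\dim V_n=\dim V_0+nt-2\sum a_j\ge nt-\dim V_0.\qquad\square$$

**Lemma 3.3.** *Let $f$ be a diffeomorphism of $\Sigma$ and $c$ an essential curve. Suppose that $c,fc,\dots,f^kc$ are pairwise non-isotopic and that $i(c,f^jc)=0$ for $0<j<k$. Then $h_k(M_f(c))\le i(c,f^kc)$.*

*Proof.* Choose a hyperbolic metric, and isotope $f$ so that $c,fc,\dots,f^kc$ are geodesics. By Gauss–Bonnet, $f$ preserves the area of each component of $\Sigma\smallsetminus(c\cup\dots\cup f^{k-1}c)$. Moser's argument then makes $f$ area-preserving without changing the images of these curves. After a small perturbation, its orbits of period at most $k$ are non-degenerate and avoid $c$.

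Given $n>0$, realize $\tau_c^n$ as a shear in a very thin annulus $B$ around $c$. The annuli $B,\dots,f^{k-1}B$ are disjoint. So an orbit of $f\tau_c^n$ of period at most $k$ is either an orbit of $f$, or has period $k$ and meets $B$ once, near a point of $c\cap f^kc$.

Near each such point, the points whose transverse coordinate is preserved by $f^{-k}$ form an arc crossing $B$. Along this arc the angular displacement of $f^{-k}$ is almost a non-zero constant, while the shear makes $n$ turns. This gives exactly $n$ non-degenerate orbits.

Hence $h_k(f\tau_c^n)\le n\,i(c,f^kc)+O(1)$. Apply Lemma 3.2 and let $n\to\infty$. □

Let $N$ be the twisted $I$-bundle over the Klein bottle. It fibers over the circle with annulus fiber, and the boundary of this annulus is two coherently oriented curves of a slope $l$. It is also Seifert fibered over the disk with two singular fibers of order two. Let $s$ be the slope of the regular fiber.

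On a singular fiber there are two surgery slopes at distance one from both the meridian and the regular fiber. They turn $N$ into solid tori with meridians $s\pm2l$, and these form a triad with $N$.

Given a framed knot $c\subset M$, identify its neighborhood with the solid torus preceding $N$ in this triad, matching $l$ with the framing. Replacing this neighborhood by $N$ gives a manifold $M'$ and a $2$-handle map $HM(M)\to HM(M')$. The third member of the triad is $(\pm1/4)$-surgery on $c$.

**Lemma 3.4.** *Let $R\subset M$ be connected, non-separating and of genus at least two. Let $c$ be an essential curve on a parallel copy of $R$, with the surface framing. Then $HM(M|R)\to HM(M'|R)$ is injective.*

*Proof.* The third member of the triad is $M$ reglued along $R$, so its extremal group has the same dimension as that of $M$. By exactness, it suffices to show that
$$\dim HM(M'|R)\ge2\dim HM(M|R).$$
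Excise along copies of $R$ on either side of $c$. This turns $M'$ into $M\sqcup(R\times S^1)'$, so we may assume $M=R\times S^1$. The triangle then shows that $\dim HM(M'|R)$ is $0$ or $2$.

Incompressible tori cut $M'$ into $(R\smallsetminus c)\times S^1$, a product of a pair of pants with a circle, and $N$. So $M'$ is irreducible. The Thurston norm is additive over this decomposition, and the first piece already contributes $-\chi(R)$. Thus $R$ is norm-minimizing, and the dimension is $2$. □

### 3.2. Proof of Theorem 3.1

Let $c_1,\dots,c_m$ be the components of $\partial W$. We compare homology classes modulo the tori around these curves, on which the relevant Chern classes vanish by adjunction.

After reversing orientation if necessary, $\rho(f,b)$ is twice the rank of the $2$-handle map
$$\Psi\colon HM_1(M_f)\to HM_1(M_f(b)).$$

**Step 1: the rank of $\Psi$ is carried by an extremal summand.** Put $b$ and the $c_i$ on one fiber. In $M_f$ and $M_f(b)$, replace a neighborhood of each $c_i$ by $N$, obtaining $M'$ and $M'(b)$. There is a commutative square
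$$\begin{array}{ccc}HM_1(M_f)&\xrightarrow{\ \Psi\ }&HM_1(M_f(b))\\ \downarrow&&\downarrow\\ HM_1(M')&\xrightarrow{\ \Psi'\ }&HM_1(M'(b)).\end{array}$$

In $M_f(b)$ the fiber compresses along $b$. Let $W_b$ be the result of compressing $W$. Since $b$ is essential and non-peripheral and $W$ is not a one-holed torus, $W_b$ has no disk or sphere components.

It follows that every $c_i$ is essential in the component $R_1$ of the compressed fiber containing $\Sigma\smallsetminus W$. This component is non-separating, because it meets a circle of $F_{2g}\times S^1$ once. By adjunction, $HM_1(M_f(b))$ lies in $HM(M_f(b)|R_1)$. Push the $c_i$ onto distinct parallel copies of $R_1$ and apply Lemma 3.4 to each in turn. This shows that the right vertical map is injective, so $\operatorname{rank}\Psi'\ge\operatorname{rank}\Psi$.

Let $R\subset M'$ be the connected surface made from two parallel copies of $\Sigma\smallsetminus W$ and one annulus fiber in each copy of $N$. Similarly, form $R^*\subset M'(b)$ from two copies of $W_b$ and oppositely oriented annuli. Neither surface has a sphere component, and
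$$[R]+[R^*]=2[\Sigma],\qquad-\chi(R)-\chi(R^*)=2(-\chi(\Sigma)-2).$$
Adjunction therefore forces $\langle c_1(\mathfrak s),R\rangle=-\chi(R)$ on $HM_1(M'(b))$. Since $\Psi'$ preserves this pairing,
$$\tfrac12\rho(f,b)\le\dim\big(HM_1(M')\cap HM(M'|R)\big).\tag{2}$$

**Step 2: cutting $M'$ open.** Let $G$ be a copy of $\Sigma\smallsetminus\operatorname{int}W$, oriented so that $\partial G=\partial W$. Put $D=W\cup-G$.

For a closed surface $F$ containing $W\cup fW$, form $Z(F)$ from $F\times[0,1]$ and $D\times[0,1]$ by two identifications:

* $W\times\{1\}\subset F\times[0,1]$ is glued to $W\times\{0\}\subset D\times[0,1]$;
* $W\times\{1\}\subset D\times[0,1]$ is glued by $f$ to $fW\times\{0\}\subset F\times[0,1]$.

The boundary of $Z(F)$ consists of $(F\smallsetminus W)\cup G$ and $(F\smallsetminus fW)\cup G$. For the surfaces $F$ used below these are connected. Glue them together, and call the resulting surface $R$. Let $a(F)$ be the generic dimension of the part of the $R$-extremal group on which
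$$\langle c_1(\mathfrak s),D\rangle=\chi(G)-\chi(W)-2.\tag{3}$$
By Regluing, $a(F)$ does not depend on the gluing.

Now cut $M'$ along the surface $R$ of Step 1. The region between the two copies of $\Sigma\smallsetminus W$, together with the cut-open copies of $N$, is a product $G\times[0,1]$. The rest is $M_f$ slit along $\Sigma\smallsetminus W$. So the result is $Z(\Sigma)$.

Here $[D]=[\Sigma]-[R]$ and $\chi(R)=2\chi(G)$. Thus (3) is exactly the condition for lying in $HM_1(M')$, and (2) becomes
$$\tfrac12\rho(f,b)\le a(\Sigma).\tag{4}$$

**Step 3: passing from $f$ to $\varphi$.** Write $W_j=\varphi^jW$ and $M_\varphi=\Sigma\times[0,1]/(x,1)\sim(\varphi x,0)$. Let $X$ be the exterior of $\partial W\times\{1\}$. Put
$$M''=X\cup(G\times S^1),$$
where $S^1$ is glued to the meridians and $\partial G$ to the page framings.

The blocks $W_j\times[0,1]$, for $1\le j\le k-1$, stack into an embedded tube running from $W\times\{1\}$ to $fW\times\{0\}$. Its lateral boundary is a union of annuli that collapse to $\partial W\times\{1\}$. Slitting $M_\varphi$ along these annuli gives $X$, with each annulus opening into a torus.

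Accordingly, divide $G\times S^1$ into an inner half and an outer half. The inner half and the tube together form $D\times[0,1]$. The outer half replaces each block $W_j\times[0,1]$ by $G\times[0,1]$.

Thus $M''$ is a closure of $Z(\Sigma^\flat)$, where $\Sigma^\flat$ is $\Sigma$ with each of $W_1,\dots,W_{k-1}$ replaced by $G$. The surface $R\subset M''$ is $\Sigma$ with all of $W_0,\dots,W_{k-1}$ replaced by $G$. Hence
$$[\Sigma]=[R]+k[D],\qquad\chi(R)=\chi(\Sigma)+k\big(\chi(G)-\chi(W)\big).$$
An $R$-extremal structure satisfying (3) therefore has $\langle c_1(\mathfrak s),\Sigma\rangle=-\chi(\Sigma)-2k$. So $a(\Sigma^\flat)\le h_k(M'')$.

We claim that $a(\Sigma)\le a(\Sigma^\flat)$. The surface $W$ contains a curve that is non-separating in $\Sigma$. This is clear if $W$ has positive genus. If $W$ is planar, take a curve parallel to a boundary component, using that $\Sigma\smallsetminus W$ is connected.

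Since $G$ has larger genus than $W$, each copy of $G$ in $\Sigma^\flat$ is obtained from $W_j$ by replacing an annulus about such a curve with a surface $P$ of positive genus having two boundary circles. The copies of $P$ in the two boundary components of $Z(\Sigma^\flat)$ have connected complements. We may therefore choose a closure containing $P\times S^1$.

After adding a cycle in $R$, we may assume that $\eta$ pairs non-trivially with the two tori $\partial P\times S^1$. Excision along these tori misses $D$. It replaces $P$ by an annulus and splits off a product whose extremal group is one-dimensional. Doing this for each $j$ proves the claim, because generic dimensions are minimal. We conclude that
$$a(\Sigma)\le h_k(M'').\tag{5}$$

**Step 4: bounding $h_k(M'')$.** Cut $G$ into a cyclic chain consisting of $m$ pairs of pants, each containing one boundary circle, and one further piece with two boundary circles. Let $\eta$ be the sum of a curve running once around this chain and a cycle $\eta_X$ in $X$.

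Torus excision turns $M''$ into the disjoint union of $M_1$ and a product, where $M_1$ is $X$ with a copy of $F_1\times S^1$ attached to each boundary torus. The group of the product has bounded dimension. So
$$h_k(M'')\prec\dim HM_k(M_1;\eta).$$

We now reduce to Dehn fillings of $X$ by a bounded number of triads, carrying $\eta$ along.

* The manifold $F_1\times S^1$ is $0$-surgery on two of the Borromean rings, in the exterior of the third. Using the triad $(\infty,0,1)$ on both rings reduces it to three solid tori and a trefoil exterior.
* The trefoil exterior lies in a triad with two solid tori, by surgery on its singular fiber of order two, just as for $N$.
* By induction in the Farey graph, every filling slope is reached by triads from the two slopes giving the monodromies $\varphi$ and $\varphi\tau_{c_i}$.

Choose $\eta_X$ so that the cycles in all the resulting fillings are generic. Then
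$$h_k(M'')\prec\sum_{\epsilon\in\{0,1\}^m}h_k(\varphi\tau_{c_1}^{\epsilon_1}\cdots\tau_{c_m}^{\epsilon_m}).$$

Each monodromy in this sum has the same first $k$ iterates on $c_i$ as $\varphi$ does. These iterates are pairwise non-isotopic, since $\varphi$ is pseudo-Anosov on $S$. By Lemma 3.3 and the exact triangle, adding the twist $\tau_{c_i}$ changes $h_k$ by at most $i(c_i,\varphi^kc_i)$. With (1), this gives
$$h_k(M'')\prec r+i(\partial W,f\partial W).$$
Together with (4) and (5), this proves the theorem. □

### 3.3. Fixed points in a flat cylinder

Give $S$ the singular flat structure in which $\varphi$ stretches horizontally by $\lambda$ and contracts vertically. There are finitely many conjugacy classes with $\lambda<3$ [Iv], and for these $d_W$ is bounded. So in proving Theorem 6 we may assume $\lambda\ge3$.

Put $f=\varphi^k$ and $\Lambda=\lambda^k$. Extend $f$ to $\Sigma$ by the identity on the cap, with less than one full twist along $\partial\bar S$. By [CC, §§3–4], this extension has an area-preserving smoothing that agrees with $f$ away from the cap and small neighborhoods of the singularities. The smoothing has boundedly many additional fixed points, all non-degenerate.

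Let $\mathcal C$ be a closed flat cylinder with core $b$, with no singular points and with no fixed point of $f$ on its boundary. Then $\mathcal C\cap f\mathcal C$ consists of $I=i(b,fb)$ parallelograms. Let $p(\mathcal C)$ be the number of them that contain a fixed point of $f$.

**Lemma 3.5.** *We have $p(\mathcal C)\prec\rho(f,b)$. If $k=1$, then $p(\mathcal C)\prec r$.*

*Proof.* Use affine coordinates $(u,y)\in\mathbb R/\mathbb Z\times[0,1]$ on $\mathcal C$. Let $T_n(u,y)=(u+ny,y)$, extended by the identity. On each parallelogram, $f^{-1}$ has linear part
$$\pm\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad\alpha+\delta=\Lambda+\Lambda^{-1}.$$
Here $\gamma\ne0$, because there are no closed horizontal or vertical leaves. Choose the sign of $u$ so that $\gamma>0$.

The points of a parallelogram at which $f^{-1}$ preserves $y$ form a diagonal, parametrized by $y\in[0,1]$. Along it, the $u$-displacement is an affine function $\Delta(y)$ of slope
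$$s_\mp=(\Lambda+\Lambda^{-1}\mp2)/\gamma>0,\tag{6}$$
and $\Delta(0),\Delta(1)\notin\mathbb Z$.

Fixed points of $fT_n$ in the parallelogram are the solutions of $\Delta(y)-ny\in\mathbb Z$. If $f$ has $j$ fixed points there, then $fT_n$ has $|j-n|$. Let $n_0$ be the number of regular fixed points of $f$. Then $fT_1$ has $n_0+I-2p(\mathcal C)$ regular fixed points, and $fT_{-n}$ has $n_0+nI$ for $n\ge0$. All are non-degenerate.

Smoothing the shear near $\partial\mathcal C$ creates no fixed points. So
$$h_1(fT_1)\le n_0+I-2p(\mathcal C)+C(g).\tag{7}$$

Next we show that each regular fixed point of $F=fT_{-n}$, for $n\ge0$, is alone in its Nielsen class. Extend $dy$ to a parallel form $\ell$ on $S$, defined up to sign. Put $\ell_\pm=(F^{\pm1})^*\ell$. With suitable local signs,
$$\ell_++\ell_-=\theta\,\ell,$$
where $\theta=\Lambda+\Lambda^{-1}$ outside $\mathcal C$ and $\theta=\Lambda+\Lambda^{-1}+n\gamma$ inside. The form $\ell_-$ is parallel and transverse to $\ell$. So $(\ell_+,\ell_-)$ define another flat structure with the same cone angles. Its completed universal cover is CAT(0), and its geodesics minimize both $\int|\ell_+|$ and $\int|\ell_-|$.

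Suppose a lift of $F$ fixes two points of this completed cover. Let $d$ be the infimum of $\int|\ell|$ over paths joining them. The corresponding infima for $\ell_\pm$ also equal $d$. Integrating along the geodesic gives
$$2d=\int\big(|\ell_+|+|\ell_-|\big)\ge(\Lambda+\Lambda^{-1})\,d.$$
Thus $d=0$, the geodesic has length zero, and the two points coincide.

In particular, a lift fixing a regular point fixes no lift of the puncture. In the universal cover of $\Sigma$ it therefore preserves no boundary line of the relevant copy of the page, and so has no further fixed points.

It follows that $h_1(fT_{-n})\ge n_0+nI$. Hence $h_1(f)\ge n_0$, and $h_1(M_f(b))\ge I$ by Lemma 3.2. With (7), this gives $\rho(f,b)\ge2p(\mathcal C)-C(g)$.

The lower bound $h_1(f)\geq n_0$ does not depend on the twisting along $\partial\bar S$. So for $k=1$ we have $p(\mathcal C)\le n_0\le h_1(\varphi)\prec r$. □

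### 3.4. Finding cylinders

**Lemma 3.6.** *There is a constant $C_1(g)$ with the following property. If $d_W>C_1$, then $W$ contains a finite sequence of cylinders as above, with non-peripheral cores, such that:*

1. *the first and last cores are within $C_1$ of the projections of $\nu^-$ and $\nu^+$ to $W$, and consecutive cores are within $C_1$ of each other;*
2. *for each cylinder $\mathcal C$, there are essential non-peripheral curves $e,e'\subset W$, within $C_1$ of its core, with $i(e,fe')\prec p(\mathcal C)$.*

*Proof.* When $d_W$ is large, the interior of $W$ has a flat representative bounded by geodesics and containing no peripheral cylinder [MT]. Identify $W$ with it, and scale its area to one. Its boundary consists of boundedly many saddle connections. Almost every maximal horizontal or vertical segment in $W$ is an essential arc, and these arcs represent the projections of $\nu^\pm$.

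*Constructing the cylinders.* Multiply horizontal lengths by $e^t$ and vertical lengths by $e^{-t}$. Fold each boundary segment in half. This gives a closed half-translation surface of bounded genus with boundedly many marked points.

Vorobets [Vo, Theorem 1.3] shows that a translation surface of area one, with total singular multiplicity $q$, has a cylinder of area at least $1/q$ and circumference at most $2^{2^{4q}}$. Apply this to the orientation cover, with all preimages of marked points marked. We obtain a cylinder of circumference at most $1/\varepsilon$ and width at least $2\varepsilon$, where $\varepsilon=\varepsilon(g)>0$.

Put $\delta_0=\varepsilon/100$. Let $H$ and $V$ be the horizontal and vertical lengths of $\partial W$ at $t=0$. Consider the interval of times at which $e^tH\le\delta_0$ and $e^{-t}V\le\delta_0$. At these times the boundary segments are too short to cross the cylinder. So the cylinder lies in $W$ and is non-peripheral. Let $\mathcal C_t$ be a closed subcylinder of width at least $\varepsilon$ with no fixed point on its boundary.

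The vertical and horizontal arcs of $W$ have total transverse measures $H/2$ and $V/2$. The integral of their intersection numbers is the area. Hence some pair meets at most $4/(HV)$ times. For large $d_W$ this forces $HV\le\delta_0^2$, so the interval is non-empty.

At its right endpoint some vertical arc has length at most $2/\delta_0$, and so crosses $\mathcal C_t$ boundedly often. The same holds for a horizontal arc at the left endpoint. Cores at times differing by at most one also meet boundedly often. This proves (1).

*Counting fixed points.* Fix $\mathcal C=\mathcal C_t$, of width $w$ and circumference $w'$. If $s_->1$ in (6), every parallelogram contains a fixed point, and we take $e=e'=b$.

Suppose instead that $s_-\le1$. We have $\gamma\le(w'/w)(\Lambda-\Lambda^{-1})/2$ and $\Lambda\ge3$. Hence $w/w'\le s_-\le1$ and $s_+\le4s_-\le4$. So each parallelogram contains at most four fixed points, and $\mathcal C$ contains an embedded axis-parallel square $Q$ of side $\varepsilon/2$. Let $\sigma_h$ and $\sigma_v$ be the central horizontal and vertical segments of $Q$ of length $\varepsilon/4$.

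A point of $\sigma_v\cap f\sigma_h$ determines a germ of $f$ of the form
$$(x,y)\mapsto\big(\pm\Lambda(x-x_0),\ y_0\pm y/\Lambda\big),\qquad|x_0|,|y_0|\le\varepsilon/8.$$
This affine map has a fixed point in $Q$. Join $(x_0,0)$ to that point, first horizontally and then vertically. Both this path and its image stay in $Q$, so the point is fixed by $f$. Different points of $\sigma_v\cap f\sigma_h$ give different germs, and hence different fixed points. Therefore
$$|\sigma_v\cap f\sigma_h|\le4p(\mathcal C).\tag{8}$$

*Choosing two segments.* Through $x\in\sigma_h$, extend the vertical segment in both directions until it returns to $\sigma_h$ or reaches $\partial W$. Those reaching $\partial W$ have measure at most $\delta_0$. Almost every point of $W$ lies on at most two of these segments, so the integral of their lengths is at most $2$. Thus some such segment $\zeta_v$ returns at both ends and has length at most $100/\varepsilon$.

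Do the same with horizontal segments through $\sigma_v$. The integral of their intersection numbers with $f\zeta_v$ is at most twice the length of $f\zeta_v$. So we can find one, $\zeta_h$, that returns at both ends, has bounded length, and meets $f\zeta_v$ boundedly often. Choose $Q$ and both segments in general position.

*Closing them up.* The graph $\sigma_v\cup\zeta_h$ contains two simple loops $\gamma_1,\gamma_2$, one for each half of $\zeta_h$, oriented along $\zeta_h$. A horizontal and a vertical leaf meet at most once in the universal cover. So both loops are essential, and $\gamma_1\ne\gamma_2^{-1}$.

If they generate a non-cyclic group, a neighborhood of the graph is an essential pair of pants or one-holed torus. Since $W$ is not a pair of pants, one of $\gamma_1,\gamma_2,\gamma_1\gamma_2^{\pm1}$ is then a simple non-peripheral curve.

Otherwise $\gamma_1=\gamma_2$, since simple curves are primitive. A lift of $\zeta_h$ and its $\gamma_1$-translate then both cross two consecutive lifts of $\sigma_v$. These four segments bound a right-angled quadrilateral, which is a flat rectangle by Gauss–Bonnet. One diagonal joins a point to its $\gamma_1$-translate, and its translates line up. It projects to a regular closed geodesic inside $W$, so $\gamma_1$ is non-peripheral.

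In either case we get a non-peripheral curve $e$ running at most once along $\zeta_h$ and at most twice along $\sigma_v$. Obtain $e'$ from $\sigma_h\cup\zeta_v$ in the same way. Both curves have bounded length, so they cross $\mathcal C$ boundedly often. Finally, by (8),
$$i(e,fe')\le4|\sigma_v\cap f\sigma_h|+|\zeta_h\cap f\zeta_v|\prec p(\mathcal C).\qquad\square$$

### 3.5. Completing the proof

Let $k\ge1$ be least such that $\varphi^kW$ cannot be isotoped off $W$. Counting Euler characteristics gives $k\le2g-1$. Put $f=\varphi^k$ and $i_0=i(\partial W,f\partial W)$. We claim that every cylinder from Lemma 3.6 satisfies
$$p(\mathcal C)\prec r+i_0.\tag{9}$$

For $k=1$ this is part of Lemma 3.5. For $k\ge2$, the domain $W$ misses the puncture. Let $W^+$ be its union with all the complementary components that miss the puncture.

If $\varphi^jW$, with $0<|j|<k$, lay in one of those components, then so would $\varphi^jW^+$. This is impossible by Euler characteristic. So $W^+,\dots,\varphi^{k-1}W^+$ are disjoint up to isotopy. Moreover, $W^+$ has connected complement, $\partial W^+\subset\partial W$, and $\chi(W^+)\le-2$. Now (9) follows from Lemma 3.5 and Theorem 3.1 applied to $W^+$.

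The domains $W$ and $fW$ are neither disjoint nor nested, and $d_W=d_{fW}$ is large. By (P3), the projection of $f\partial W$ to $W$ is boundedly close to that of one of the laminations, say $\nu^+$. Likewise, the projection of $\partial W$ to $fW$ is boundedly close to that of one of the laminations.

Fix a number $L$. By Lemma 3.6, we can choose a cylinder whose core is at any prescribed distance from $\nu^-$ in $W$, up to bounded error. Take this distance large in terms of $L$, and take $d_W$ larger still. By (P1), the curves $e,e'$ for this cylinder then have two properties:

* every arc of $f\partial W\cap W$ meets $e$ at least $L$ times;
* every essential arc of $fW$ disjoint from $\partial W$ meets $fe'$ at least $L$ times.

Put all curves in minimal position. There are $i_0/2$ arcs of the first kind. So $e\cap fW$ contains at least $Li_0/4$ arcs, all of the second kind. Hence
$$\tfrac14L^2i_0\le i(e,fe')\le C(r+i_0),$$
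where $C$ comes from Lemma 3.6 and (9), and does not depend on $L$. Taking $L^2\ge8C$ gives $i(e,fe')\le2Cr$.

The curve $fe'$ is far from $\partial W$ in $fW$, so it crosses $\partial W$ and cuts $W$. It is disjoint from $f\partial W$, so its projection to $W$ is boundedly close to that of $\nu^+$. We take $\alpha^-=e$ and $\alpha^+=fe'$. □

## 4. Proof of Theorems 1 and 4

Fix a threshold $A$ that is large in terms of $g$ and $C_0$.

**Proposition 4.1.** *For every proper domain $W$ there is a set $\mathcal U$ of boundedly many displaced one-holed tori such that*
$$\sum_{V\subseteq W,\ V\notin\mathcal U}[d_V]_A\prec\log r.$$

*Proof.* Induct on the complexity of $W$. If $W$ is a displaced one-holed torus, take $\mathcal U=\{W\}$.

Otherwise, choose a geodesic $v_0,\dots,v_q$ in the graph of $W$ between the projections of $\nu^-$ and $\nu^+$. By (P2), every $V\subsetneq W$ with $d_V\ge A$ misses some $v_j$. Call $v_j$ *outer* if it is within $C_0+10$ of an endpoint.

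Domains missing an outer vertex lie in boundedly many domains of smaller complexity, to which the inductive hypothesis applies. If every vertex is outer, then $d_W$ is bounded and we are done.

If not, take $\alpha^\pm$ from Theorem 6. Suppose $V$ misses a vertex that is not outer. Any two vertices missing $V$ are within distance two. So geodesics from the projections of $\alpha^\pm$ to the corresponding endpoints consist of vertices that cut $V$. These geodesics have bounded length, and (P1) gives
$$d_V(\alpha^-,\alpha^+)\ge d_V-C(g).$$
The same inequality holds for $V=W$. By (P4), the total contribution of these domains is $\prec\log i(\alpha^-,\alpha^+)\prec\log r$. □

*Proof of Theorems 1 and 4.* Suppose first that $\varphi$ is strongly irreducible. Then $\log\lambda\prec\log\#\operatorname{Fix}(\varphi)\prec\log r$ by [AFT, Theorem 1.1] and [Ni2, GS]. For bounded $r$ this leaves finitely many conjugacy classes [Iv]. Also $\operatorname{vol}(Y\smallsetminus K)\le3\pi|\chi(S)|\log\lambda$ by [KMc]. Both theorems follow in this case.

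Otherwise, some essential curve $a$ is disjoint from $\varphi a$. The stable translation length of a pseudo-Anosov map on the curve graph has a positive lower bound depending only on $g$ [MM1]. So the path $(\varphi^na)_{n\in\mathbb Z}$ is a uniform quasi-geodesic.

Suppose all its vertices cut a proper domain $V$. Then $d_V$ is bounded: use (P1) for the boundedly many vertices near $\partial V$, and (P2) with stability of quasi-geodesics for the two remaining rays. Hence every proper domain with $d_V\ge A$ has a $\varphi$-translate in a component of $S\smallsetminus a$.

Apply Proposition 4.1 to those components that are domains. Apart from boundedly many orbits of displaced one-holed tori, the sum of $[d_V]_A$ over $\varphi$-orbits of proper domains is $\prec\log r$.

Let $\mu$ be a short marking at a point of the Teichmüller axis of $\varphi$. By (P5), for a suitable larger threshold $A'$,
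$$\sum_{n\in\mathbb Z}[d_{\varphi^{-n}V}(\mu,\varphi\mu)]_{A'}=\sum_{n\in\mathbb Z}[d_V(\varphi^n\mu,\varphi^{n+1}\mu)]_{A'}\le2[d_V]_A.$$
Also $d_S(\mu,\varphi\mu)$ is bounded by (P5), since the stable translation length is at most one. Therefore
$$\sum_V[d_V(\mu,\varphi\mu)]_{A'}\prec\log r+\max_Ud_U,$$
and Theorem 4 follows from (P6) and (P7).

If one-holed tori are omitted, the same sum is $\prec\log r$. Conjugate $\varphi$ so that $\mu$ belongs to a fixed finite set of markings. By (P6), $\varphi$ is then a word of length $\prec\log r$, in which each letter either lies in a fixed finite set or is supported in one of finitely many fixed annuli and one-holed tori.

For bounded $r$, such words have finitely many patterns. Moving the letters of the first kind to the left puts the words of each pattern into one twist family. This proves Theorem 1. □

## 5. Proof of Theorem 3

Pass to a subsequence of fixed genus. By (P7), each monodromy moves some pants decomposition a bounded distance. The pants graph has finitely many orbits of edges, and its vertex stabilizers are virtually generated by Dehn twists. So, after conjugating and passing to a subsequence, the monodromies on $\bar S$ have the form
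$$\varphi_0\,\tau_{c_1}^{n_1}\cdots\tau_{c_m}^{n_m}\,\tau_{\partial\bar S}^{n_0},$$
with $\varphi_0$ and the non-peripheral curves $c_i$ fixed.

The fractional Dehn twist coefficient is a quasimorphism that vanishes on powers of the $\tau_{c_i}$. It is bounded for knots in $S^3$ (see [HM]). Hence $n_0$ is bounded.

Place the $c_i$ on successive pages. Whenever an exponent is constant along a subsequence, absorb it into $\varphi_0$. Whenever two curves are parallel, replace them by one curve and add their exponents. This process stops, leaving no parallel pair and all $|n_i|\to\infty$. We have $m\ge1$ because the knots are distinct. Let $K_0$ be the binding for $\varphi_0$. This proves (1).

Let $\hat h(M)$ be the rank of $\widehat{HF}(M)$ with totally twisted coefficients. It vanishes exactly when $M$ contains a non-separating sphere [Ni3, AL]. The proof of Lemma 3.2 used only orientation reversal, exact triangles, commutativity and this vanishing. So it applies to $\hat h$.

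Let $M_0$ be page-framed surgery on all the $c_i$ in the closed mapping torus $M_{\varphi_0}$. Applying the lemma to one curve at a time gives
$$\hat h(M_\varphi)=\big(\hat h(M_0)+o(1)\big)\,|n_1\cdots n_m|.$$
The left side is bounded. Indeed, $M_\varphi$ is $0$-surgery on the connected sum of the knot with a fixed knot. So the Künneth formula, the large surgery formula and the exact triangle [OS1] give $\dim\widehat{HF}(M_\varphi)\prec r$. Hence $\hat h(M_0)=0$, and $M_0$ contains a non-separating sphere.

Write $M_0=X_0\cup(F_{2g}\times S^1)$, where $X_0$ is the surgered exterior of $K_0$. Let $X_1$ be the prime summand of $X_0$ containing the boundary. If $\partial X_1$ is incompressible, then $X_1\cup(F_{2g}\times S^1)$ is irreducible. Otherwise $X_1$ is a solid torus whose meridian is the null-homologous curve $\partial\bar S$. In that case the union is a product of a closed surface with a circle, and is again irreducible.

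So the $S^1\times S^2$ summand of $M_0$ is a summand of $X_0$. This proves (2). □

## 6. Questions and concluding remarks

### 6.1. Why one-holed tori are exceptional

Compressing a one-holed torus leaves a disk, so Step 1 of the proof of Theorem 3.1 fails for it. The following example shows that tori cannot be dropped from Theorem 1 or Theorem 4.

Let $g=2$. Write $\pi_1(\bar S)=\langle x,y,x',y'\rangle$, with boundary word $c'c$, where $c=xyx^{-1}y^{-1}$ and $c'$ is its primed copy. Let $W$ and $W'$ be the corresponding one-holed tori, and put $z=c'x$. For $u\in\langle x,y\rangle$, define
$$B\colon u\mapsto u',\ \ u'\mapsto c'uc'^{-1};\qquad T\colon x\mapsto zxz^{-1},\ \ y\mapsto yz^{-1},\ \ u'\mapsto zu'z^{-1}.$$
Both maps fix $c'c$. The first exchanges the tori. The second is a Dehn twist about a curve that misses the curve $x$ and crosses $\partial W$ twice.

For $\psi$ supported in $W$, set $\varphi=B^{-1}T\psi$. The fundamental group of its open book is presented by the relations $B(v)=T\psi(v)$. For primed $v$ these say that $u'=x^{-1}ux$. The remaining relations become $u=\Phi(u)$, where
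$$\Phi(u)=c\,t(\psi(u))\,c^{-1},\qquad t\colon x\mapsto x,\ \ y\mapsto yx^{-1}.$$
Choose $\psi$ so that $\Phi$ is any conjugate of the trefoil monodromy. The group is then trivial. By the Poincaré conjecture we get a fibered knot in $S^3$, and its Alexander polynomial is $t^4-t^2+1$.

These knots have bounded Floer rank. Since $\varphi W'=W$, page-framed surgery on a non-separating curve in $W$ lets the page compress once on each side, leaving a disk. By the exact triangle [OS1], the rank of $\widehat{HFK}$ in non-zero Alexander gradings is therefore independent of $\psi$. The spectral sequence to $\widehat{HF}(S^3)$ then bounds the rank in grading zero.

On the other hand, $\partial\varphi^2W$ and $\partial\varphi^{-2}W$ both cross $\partial W$, and they miss the curves $x$ and $\Phi^{-1}x$ respectively. We can make $d_W(x,\Phi^{-1}x)$ as large as we like. Applying (P3) inductively then shows that $d_{\varphi^{2j}W}(\partial\varphi^{2i}W,\partial\varphi^{2l}W)$ is comparably large whenever $i<j<l$. So no power of $\varphi$ is a multitwist.

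The only non-hyperbolic fibered knots with this irreducible Alexander polynomial are $(2,\pm1)$-cables of trefoils, and their monodromies do have such powers. Our knots are therefore hyperbolic. Their volumes are unbounded by (P6) and (P7).

### 6.2. Questions

Theorem 1 does not say which members of a twist family share a given Floer homology. Theorem 3 gives a necessary condition for infinitely many to do so when only annuli are involved.

**Question 6.1.** *Is there an analogue of Theorem 3 for one-holed tori? More precisely, can the failure of the rank to grow always be traced to a reducible surgery on their boundaries and on the cores of the annuli?*

Our arguments use the fibration both to produce periodic orbits and to compare $\varphi$ with $\varphi^k$.

**Question 6.2.** *Do all hyperbolic knots with a given knot Floer homology, fibered or not, arise from finitely many by regluing along finitely many annuli and one-holed tori?*
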